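\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nb}{n_{\mathrm{bad}}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Randomized Restarts: Breaking the One-Half Barrier in Online Throughput Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online scheduler that may abort and restart jobs can meet half as many deadlines as a clairvoyant one. Hoogeveen, Potts, and Woeginger proved this in 2000 and showed that no deterministic scheduler guarantees more. We settle whether randomization helps. For one machine and arbitrary release times, lengths, and deadlines, we give a randomized online algorithm with competitive ratio $1/2+\varepsilon$, where $\varepsilon>0$ is an explicit but extremely small absolute constant. The proof rests on a rigidity property: wherever no small deviation from the greedy rule is profitable, the greedy schedule must be nearly periodic. Our algorithm \textsc{Scout} profits where this structure fails, and our algorithm \textsc{Echo} profits where it holds. We also prove that no randomized algorithm exceeds $(5+\sqrt5)/10\approx0.724$, improving the previous bound of $5/6$.
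\end{abstract}

\begin{IEEEkeywords}
Online scheduling, preemption, restarts, deadlines, throughput, randomized algorithms, competitive analysis.
\end{IEEEkeywords}

\begin{table*}[t]
\centering
\caption{Competitive Ratios for Unweighted Throughput with Restarts on One Machine}
\label{tab:comparison}
\begin{tabular}{lllcc}
\toprule
\textbf{Literature} & \textbf{Jobs} & \textbf{Algorithms} & \textbf{Guarantee} & \textbf{Upper Bound}\\
\midrule
Hoogeveen \emph{et al.} \cite{hpw} & Arbitrary & Deterministic & $1/2$ & $1/2$\\
Chrobak \emph{et al.} \cite{cjst} & Equal lengths & Deterministic & $2/3$ & $2/3$\\
Zhou and Li \cite{zhouli} & Equal slack, two lengths & Deterministic & $2/3$ & $2/3$\\
Implied by \cite{hpw,cjst} & Arbitrary & Randomized & $1/2$ & $5/6$\\
\midrule
\textbf{This Work} & Arbitrary & Randomized & $\mathbf{1/2+\boldsymbol\varepsilon}$ & $\mathbf{(5+\sqrt5)/10}$\\
\bottomrule
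\end{tabular}
\end{table*}

\section{Introduction}
\IEEEPARstart{T}{hroughput}, the number of jobs finished by their deadlines, is a basic objective of real-time scheduling \cite{sgall}. Many jobs, such as packet transmissions and atomic transactions, can be cancelled but cannot be resumed. The \emph{preemption-restart} model describes them: the scheduler may abort a job at any time, and a later attempt starts from scratch. In this model, the greedy rule that always serves the job able to finish first completes at least half as many jobs as the offline optimum, and no deterministic online algorithm guarantees more \cite{hpw}.

The greedy rule loses because it ignores flexibility. Suppose that a job of length $2$ may start at any time in $[0,3]$, while a job of length $3$ must start at time $0$. Greedy finishes only the first, although both fit. The scheduler thus faces a trade-off: ($i$) \emph{serving} the job that finishes first secures a completion, but may spend a job that could have waited, whereas ($ii$) \emph{postponing} it keeps that job for later, but exposes both jobs to future arrivals.

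A random choice is the natural way to hedge. With arbitrary lengths, however, the right alternative can be hidden among any number of wrong ones, and a slight delay can cost many short jobs. To our knowledge, ratios above $1/2$ have been proved only under restrictions on the lengths or the slacks (Table~\ref{tab:comparison}). This leaves a basic question: \emph{Can a randomized scheduler with restarts guarantee a fraction of the optimum strictly above one half?}

We answer it affirmatively. The paper makes three contributions:
\begin{itemize}
\item \textbf{Structure of Tight Instances:} If no short sequence of near-greedy decisions improves the factor-two accounting, then, apart from rare bursts of arrivals, the greedy schedule follows an evenly spaced grid and serves only jobs that could have waited (Theorem~\ref{thm:structure}).
\item \textbf{Algorithmic Design:} We develop two algorithms, \textsc{Scout} and \textsc{Echo}, with complementary guarantees. A random choice between them is $(1/2+\varepsilon)$-competitive (Theorem~\ref{thm:main}). The constant is far too small to matter in practice. Its role is to separate randomized from deterministic scheduling.
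\item \textbf{Limit of Randomization:} No randomized algorithm has ratio above $(5+\sqrt5)/10$ (Theorem~\ref{thm:upper}).
\end{itemize}

\section{Related Work}
\textbf{Online Throughput.}
The closest earlier works are those of Hoogeveen \emph{et al.} \cite{hpw} and Chrobak \emph{et al.} \cite{cjst}. The latter treats equal lengths, where it obtains the optimal deterministic ratio $2/3$ by aborting a flexible job for an urgent one. Our rescue step adapts this idea. The same paper bounds randomized algorithms with restarts by $5/6$. Jobs without slack can be scheduled optimally online \cite{fn}. For a common positive slack, Zhou and Li \cite{zhouli} obtain $2/3$ with two lengths, but their guarantee for unrestricted lengths is still $1/2$. Other preemption models behave differently. No deterministic algorithm has a constant ratio when aborted jobs are lost for good \cite{bhm}. When jobs can be resumed, a constant ratio against the preemptive optimum requires randomization \cite{kp}.

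\textbf{Offline Throughput.}
The greedy rule is also a $1/2$-approximation offline \cite{spieksma,bgns}. Chuzhoy \emph{et al.} \cite{cor} approached $1-1/e$, and recent algorithms approach $3/4$ \cite{agtw} and $11/12$ \cite{ckk}. These algorithms need the whole instance in advance. We borrow from \cite{cor} the idea of cutting time into blocks with a fixed number of greedy completions.

\textbf{Beating Greedy in Matching.}
Konrad \emph{et al.} \cite[Thm.~3]{kmm} show that greedy matching is nearly lossless on a sparse random sample of vertices. Lemma~\ref{lem:recovery} carries their argument over to jobs and time intervals. Mixing a baseline with an algorithm designed for the baseline's tight instances is also an established device; see, e.g., \cite{gs}. All the scheduling statements that our proofs need are proved below.

\section{System Model}
\subsection{Problem Formulation}
\textbf{Jobs and Machine.} An instance is a finite nonempty set of jobs. Job $j$ has a release time $r_j\ge0$, a length $p_j>0$, and a deadline $d_j\ge r_j+p_j$, all revealed at time $r_j$. Its \emph{latest start} is $x_j\triangleq d_j-p_j$. The machine runs one job at a time. An attempt on $j$ may start at any time in $[r_j,x_j]$, and it completes $j$ if it runs for $p_j$ without interruption. At any instant, completions are processed first, then releases, then decisions. Jobs are indexed in order of release, and ties are broken by index.

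Let $\ALG$ be the number of distinct jobs that an online algorithm completes, and let $\OPT$ be the offline maximum. The algorithm is \emph{$\rho$-competitive} if $\E[\ALG]\ge\rho\,\OPT$ for every fixed instance.

\begin{problem}[Value of Randomization]\label{p1}
Decide whether some randomized online algorithm is $\rho$-competitive for a constant $\rho>1/2$.
\end{problem}

\begin{theorem}[Randomization Beats One Half]\label{thm:main}
There is a $(1/2+\varepsilon)$-competitive randomized online algorithm, where $\varepsilon>10^{-10^{38}}$ is an absolute constant.
\end{theorem}

The proof is completed in Section~\ref{sec:mix}. It uses the following constants, which we have not optimized:
\begin{equation}\label{eq:constants}
\begin{gathered}
\nu=\tfrac1{36},\quad \gamma=10^{-4},\quad m=10^8,\quad K=10^{28},\\
q=10^{-37},\qquad \theta=\frac{q^{K(m+1)}}{7(m+1)}.
\end{gathered}
\end{equation}

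\subsection{States and Moves}\label{sec:states}
A \emph{state} $\sigma=(t,D)$ consists of a time at which the machine is free and the set of jobs completed so far. A job $j\notin D$ with $x_j\ge t$ is a \emph{candidate}, whether or not it has been released. A candidate with $r_j\le t$ is \emph{pending}. The earliest finish of a candidate is
\begin{equation}
\varphi_j\triangleq\max\{t,r_j\}+p_j.
\end{equation}
We \emph{rank} the candidates by increasing $\varphi_j$, and call $j$ \emph{urgent} if $x_j<\varphi_j$. Let $\Lambda(\sigma)$ be the $m$-th smallest length among the pending jobs, or $\infty$ if fewer than $m$ are pending.

The \emph{move} by a candidate $j$ leads to the state $(\varphi_j,D\cup\{j\})$. It is \emph{greedy} if $j$ has rank $1$, and \emph{standard} if $j$ has rank at most $K$.

\textbf{Online Implementation.} Let $S$ be a set of candidates such that membership of $j$ is known at time $\max\{t,r_j\}$. Then the move by the first-ranked member $j$ of $S$ can be made online, by always running the first-ranked released member. Indeed, no other member can finish before $\varphi_j$, and $j$ is never aborted once it is available.

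\section{Profiting from Local Deviations}
This section measures each decision against the factor-two bound and describes the states in which no small deviation is profitable. We then design \textsc{Scout}, which profits in nearly all other states.

\subsection{Gain of a Move}
For the analysis only, fix an optimal schedule, with job set $O$ and $N\triangleq|O|=\OPT\ge1$. It runs $o\in O$ in the \emph{slot} $[s(o),f(o))$. In a state $(t,D)$, a job $o\in O$ is \emph{live} if $o\notin D$ and $s(o)\ge t$. A live job is a candidate with $\varphi_o\le f(o)$. The live job with the earliest slot is the \emph{head}.

A transition \emph{loses} the jobs that are live before it and not after it. Its \emph{gain} is
\begin{equation}
g\triangleq2\cdot\#\{\text{jobs completed}\}-\#\{\text{jobs lost}\}.
\end{equation}
If a run from $(0,\emptyset)$ completes the set $R$ and ends without candidates, then summing over its transitions gives
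\begin{equation}\label{eq:telescope}
2|R|=N+\textstyle\sum g.
\end{equation}

\begin{lemma}[Single Moves]\label{lem:move}
A move by a candidate $j$ of rank $k$ has $g\ge1-k$. If there is no head, then $g=2$. If $j$ is the head, then $g=1$. If $j$ ranks before the head, then only $j$ and the head can be lost, so $g\ge0$.
\end{lemma}
\begin{proof}
Apart from $j$, the lost jobs have slots starting before $\varphi_j$. All but the last of these slots also end before $\varphi_j$, so their jobs rank before $j$. Hence at most $k+1$ jobs are lost. If $j$ is the head or ranks before it, then $\varphi_j$ is at most the end of the head's slot, so no other live slot starts before $\varphi_j$. Without a head, nothing can be lost.
\end{proof}
For $k=1$, the lemma and \eqref{eq:telescope} recover the guarantee of \cite{hpw}.

\subsection{Structure of Tight States}
A state is \emph{flat} if it has at least $K$ candidates and every standard move has gain $0$. Lemma~\ref{lem:move} gives the following property.
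\begin{itemize}
\item[(F)] A flat state has a head, whose rank exceeds $K$. Its first $K$ candidates are live. A standard move by $j$ loses exactly $j$ and the head, so the head's slot starts before $\varphi_j$.
\end{itemize}

\begin{definition}[Rigid and Regular States]
A state $(t,D)$ is \emph{rigid} if it, and every state reachable from it by at most $m$ standard moves, is flat. For a rigid state, let $W$ be the start of the $(2m+2)$-th live slot. A rigid state is \emph{crowded} if more than $K/2$ jobs of $O$ are released in $(t,W]$, and \emph{regular} otherwise.
\end{definition}

\begin{theorem}[Grid Structure of Regular States]\label{thm:structure}
Let $\sigma=(T,D)$ be regular and $\Lambda=\Lambda(\sigma)$. Let $m$ greedy moves from $\sigma$ complete $A_1,\dots,A_m$ at times $e_1,\dots,e_m$, and let $B_k$ be the head before the $k$-th move. Then $\Lambda<\infty$, and for $1\le k\le m$:
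\begin{itemize}
\item[(i)] At most $k$ live slots of $\sigma$ start before $T+k\Lambda$.
\item[(ii)] $T+(k-1)\Lambda\le s(B_k)<e_k\le T+k\Lambda$.
\item[(iii)] $A_k\in O$, $p_{A_k}\le\Lambda$, and $s(A_k)\ge T+m\Lambda$.
\item[(iv)] If $B_k$ is not urgent before the $k$-th move, then it is pending after that move and $p_{B_k}\ge\Lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:structure}.
\end{proof}
The spacing $\Lambda$ is known at time $T$, although the optimal schedule is not. By part~(i), finishing an urgent job within time $2\Lambda$ loses at most two live jobs, so it is safe. By part~(iv), if no head is urgent, the heads fill almost the whole interval $[T,e_m)$. \textsc{Scout} uses the first fact, and \textsc{Echo} uses the second.

\subsection{\textsc{Scout}: Random Skips and Rescues}
\textsc{Scout} starts in $(0,\emptyset)$ and repeats the step in Algorithm~\ref{alg:scout}, with fresh randomness, while a candidate exists. Once none exists, it simply waits forever, and this wait is not counted as a step.

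\begin{algorithm}[t]
\caption{One Step of \textsc{Scout} from $\sigma=(t,D)$}
\label{alg:scout}
With probability $\theta$ take a rescue step, and otherwise a skip step\;
\textbf{Skip:} ignore each candidate independently with probability $q$. Move by the first-ranked candidate that is not ignored. If there is none, go to $(\infty,D)$\;
\textbf{Rescue:} let $e_1$ and $e_3$ be the first and third completion times of greedy moves from $\sigma$ ($\infty$ if undefined). Let $U$ be the set of urgent candidates with $r_j<e_1$ and $\varphi_j\le t+2\Lambda(\sigma)$. If $U=\emptyset$, make the greedy move. Otherwise, let $j$ be the first-ranked member of $U$. Move by $j$ if $\varphi_j\le e_3$, and go to $(e_3,D)$ if not\;
\end{algorithm}

Both steps are online by Section~\ref{sec:states}. A rescue step simulates greedy in the background and follows it until it completes a job or a member of $U$ becomes available. In the latter case, it runs the first-ranked released member of $U$ and gives up at the third simulated completion.

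\begin{lemma}[Gain of a Rescue]\label{lem:rescue}
A rescue step has $g\ge-6$. In a regular state it has $g\ge0$, and $g\ge1$ if the head is urgent.
\end{lemma}
\begin{proof}
If $U=\emptyset$, then $g\ge0$ by Lemma~\ref{lem:move}. Otherwise, the step ends at some time $t'\le e_3$. A live urgent job $j$ has $s(j)\le x_j<\varphi_j$, so every lost job, including the completed one if it was live, has a slot starting before $t'$. The first three greedy moves, or all of them if there are fewer, lose all such jobs, at most two per move. Hence $g\ge-6$.

In a regular state, Theorem~\ref{thm:structure}(ii) gives $e_3>t+2\Lambda$. If $U\ne\emptyset$, the step therefore completes $j$ by time $t+2\Lambda$ and loses at most two jobs by part~(i). Finally, the head $B_1$ satisfies $r_{B_1}\le s(B_1)<e_1$ and $\varphi_{B_1}\le f(B_1)\le s(B_2)<t+2\Lambda$. If it is urgent, it thus belongs to $U$. Then $\varphi_j\le f(B_1)$, and only $B_1$ can be lost.
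\end{proof}

Call a step \emph{good} if it starts in a regular state whose head is not urgent and it makes the greedy move. All other steps are \emph{bad}. Let $\nb$ be their number, and let $R$ be the set of jobs that \textsc{Scout} completes.

\begin{theorem}[Guarantee of \textsc{Scout}]\label{thm:scout}
For every instance,
\begin{equation}
2\,\E|R|\ge N+\theta\big(\E[\nb]-10^{-18}N\big).
\end{equation}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:scout}.
\end{proof}

\section{Profiting from the Grid Structure}
It remains to gain when almost all steps are good. In that case \textsc{Scout} serves jobs that could wait, and the optimum serves them later, mostly in periods where they are short compared with the current spacing or where \textsc{Scout} is stalled. \textsc{Echo} defers a small random sample of these jobs to such periods and spends the freed time on jobs that \textsc{Scout} never completes.

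\subsection{\textsc{Echo}: Defer, Insert, and Recover}
\textsc{Echo} simulates \textsc{Scout} on a virtual machine. Independently of the simulation and of each other, jobs are declared \emph{deferred} with probability $\nu$. It also draws independent uniform variables $u\in\{0,\dots,107\}$ and $v\in\{1,2,3\}$.

\textbf{Blocks and Segments.} A \emph{block} begins at time $0$ and after every $m$-th step of \textsc{Scout} that ends in finite time. Consider a block $[T,T')$, where $T'=\infty$ for the last one. Let $\Lambda=\Lambda(\sigma)$ for its initial state $\sigma$. If $\Lambda<\infty$, the block consists of the \emph{capped segment} $[T,\min\{T',T+m\Lambda\})$, with cap $\gamma\Lambda$, and the remaining segment, if any, with cap $\infty$. If $\Lambda=\infty$, it is a single segment with cap $\infty$.

\textbf{Sharing the Machine.} Algorithm~\ref{alg:echo} lists three processes in decreasing priority. A request is dropped or aborted whenever a process of higher priority uses the machine. It is also aborted at the end of the block or at the next request of its own process. If a process requests a job that another process has already completed, the machine idles for the same duration and the process continues as if the job ran.

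\begin{algorithm}[t]
\caption{One Block of \textsc{Echo}}
\label{alg:echo}
\textbf{Recovery:} a job is eligible if it is deferred, \textsc{Scout} completed it in an earlier block, it is not yet recovered, it can still start, and its length is at most the cap. From the start of each segment, repeatedly run the shortest eligible job. Abort at the end of the segment\;
\textbf{Insertion:} after the $k$-th step of the block, $k\le m-3$, consider the never-marked jobs of length at most $2\Lambda$ that are pending for \textsc{Scout}. Mark the first three by index, or all if there are fewer, with labels $1,2,3$. If $k\equiv u\pmod{108}$, request the job just labeled $v$, if any\;
\textbf{Replay:} a job is waiting if it is not deferred, \textsc{Scout} has completed it in this block, it is not yet replayed, and it can still start. At each time $T+k\Lambda$ in the block, $1\le k\le m-2$, request a waiting job, if any\;
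\end{algorithm}

\begin{theorem}[Guarantee of \textsc{Echo}]\label{thm:echo}
Let $H$ be the set of jobs that \textsc{Echo} completes. Conditional on any run of \textsc{Scout},
\begin{equation}
\E|H|\ge(1+c)|R|-C\,\nb,
\end{equation}
where $c=3\cdot10^{-4}$ and $C=3\cdot10^{12}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:echo}.
\end{proof}
The gain comes from a difference of orders. Deferring a fraction $\nu$ of the jobs makes room for about $\nu|R|/18$ new ones, whereas recovery misses only about $\nu^2|R|$ of the deferred ones.

\subsection{The Random Mixture}\label{sec:mix}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
At time zero, select \textsc{Echo} with probability $w=\theta/(2C)$ and \textsc{Scout} otherwise. Theorems~\ref{thm:echo} and~\ref{thm:scout} give, in turn,
\begin{align*}
\E[\ALG]&\ge(1+wc)\,\E|R|-\tfrac{\theta}{2}\,\E[\nb]\\
&\ge(1+wc)(1-10^{-18}\theta)\,\tfrac N2 .
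\end{align*}
Since $wc=5\cdot10^{-17}\theta$, this is at least $(1/2+\varepsilon)N$ for $\varepsilon=2\cdot10^{-17}\theta>10^{-10^{38}}$.
\end{proof}

\section{The Limit of Randomization}
\begin{theorem}[Upper Bound]\label{thm:upper}
Suppose that a randomized online algorithm satisfies $\E[\ALG]\ge\rho\,\OPT-a$ on every instance, for constants $\rho$ and $a$. Then $\rho\le(5+\sqrt5)/10$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:upper}.
\end{proof}
The construction repeats the two-job example of the Introduction on shrinking time scales. A pair of jobs with different slacks also underlies the deterministic bound of \cite{hpw}. Here the next pair arrives early with a probability chosen so that postponing the flexible job has no expected benefit.

\section{Conclusion}
Randomization strictly improves the competitive ratio of throughput scheduling with restarts, with no restriction on lengths or slacks. This resolves Problem~\ref{p1}. An instance can defeat every local deviation from greedy only by being nearly periodic, and a scheduler can use that periodicity to postpone jobs safely.

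We have not determined the optimal randomized ratio, which lies in $(1/2,(5+\sqrt5)/10]$. Our margin is tiny because \textsc{Scout} explores all sequences of $m$ standard moves. A cheaper way to enforce the grid structure would improve it.

\appendices

\section{Proof of Theorem~\ref{thm:structure}}\label{app:structure}
\noindent\textit{I. A Pool of Low-Rank Jobs}

List the jobs pending at $\sigma$ by increasing length as $Q_1,Q_2,\dots$. Let $\sigma'=(t,D')$ be reachable from $\sigma$ by at most $m$ standard moves. By (F), each move loses two jobs. The head of $\sigma'$ is thus among the first $2m+1$ live jobs of $\sigma$, and its slot ends by $W$.

The first $K$ candidates of $\sigma'$ belong to $O$ and rank before the head, so they are released before $W$. Since $\sigma$ is not crowded, at least $K/2\ge2m+1$ of them are released by $T$, and these were pending at $\sigma$. Hence $\Lambda=p_{Q_m}<\infty$, and some $Q_l$ with $l>2m$ has rank at most $K$ in $\sigma'$. Comparison with $Q_l$, whose earliest finish is $t+p_{Q_l}\ge t+\Lambda$, gives:
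\begin{itemize}
\item[(P)] In $\sigma'$, every candidate among $Q_1,\dots,Q_{2m}$, and every candidate with $\varphi_j<t+\Lambda$, has rank at most $K$.
\end{itemize}
By (F), such a job is live, is not the head, and stays live after a standard move by another job. By induction, along any sequence of at most $m$ standard moves from $\sigma$, each of $Q_1,\dots,Q_{2m}$ stays live with rank at most $K$ until it is completed.

\medskip
\noindent\textit{II. Slow Sequences}

Choose any $k$ of the $m+1$ jobs $Q_m,\dots,Q_{2m}$ and complete them in turn. These moves are standard, and they end at time $T+k\Lambda$ or later. Every live job of $\sigma$ whose slot starts before $T+k\Lambda$ is therefore lost, so it is one of the $k$ heads or one of the $k$ chosen jobs. None of $Q_m,\dots,Q_{2m}$ has such a slot, because a sequence that omits it leaves it live. This proves~(i).

\medskip
\noindent\textit{III. The Greedy Sequence}

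Put $e_0=T$. Before the $k$-th greedy move, one of $Q_1,\dots,Q_m$ is still pending. Thus $p_{A_k}\le e_k-e_{k-1}\le\Lambda$ and $e_k\le T+k\Lambda$. By (F), $s(B_k)<e_k$, and $A_1,B_1,\dots,A_m,B_m$ are distinct live jobs of $\sigma$.

The slots of $B_1,\dots,B_k$ are in increasing order. If $k\ge2$ and $s(B_k)<T+(k-1)\Lambda$, they would contradict (i) for $k-1$. Also $s(B_1)\ge T$. This proves~(ii). The slots of $B_1,\dots,B_m$ exhaust the bound (i) for $k=m$, so $s(A_k)\ge T+m\Lambda$. This proves~(iii).

If $B_k$ is not urgent, then $x_{B_k}\ge\varphi_{B_k}\ge e_k$, while $r_{B_k}\le s(B_k)<e_k$. After the $k$-th move, $B_k$ is therefore pending but not live. Its rank then exceeds $K$ by (F), and (P) gives $e_k+p_{B_k}\ge e_k+\Lambda$. This proves~(iv).\hfill$\square$

\section{Proof of Theorem~\ref{thm:scout}}\label{app:scout}
Let $n$ be the number of steps. It is bounded, because each step advances time by at least the smallest length and starts no later than $\max_jx_j$. Every step other than a rescue step or the last step completes a job. Hence $\E[n]\le N+1+\theta\,\E[n]$, and $\E[n]\le3N$.

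Let $n_F$, $n_R$, $n_C$, and $n_U$ count the steps whose initial state is, respectively, not flat, not rigid, crowded, and regular with an urgent head.

\medskip
\noindent\textit{I. Expected Gain of a Skip Step}

Let $Z$ be the number of ignored candidates ranked before the chosen one, or the number of candidates if all are ignored. Then $\Pr\{Z=z\}\le q^z$, and the candidate of rank $k$ is chosen with probability $(1-q)q^{k-1}$. Moreover $g\ge-Z$, by Lemma~\ref{lem:move} or, if all are ignored, because live jobs are candidates.

If there is no head, then $g\ge0$. If the head has rank $\kappa$, then $g\ge0$ whenever $Z<\kappa$, so
\begin{equation}\label{eq:negative}
\E[\max\{-g,0\}]\le\sum_{z\ge\kappa}zq^z\le2\kappa q^\kappa .
\end{equation}
Choosing the head gains $1$, so $\E[g]\ge(1-q)q^{\kappa-1}-2\kappa q^\kappa$. This is nonnegative for $\kappa\le1/(4q)$. Since $zq^z$ decreases on $[1,\infty)$, every state satisfies
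\begin{equation}\label{eq:skip1}
\E[g]\ge-\beta,\qquad\beta\triangleq q^{1/(4q)-1}.
\end{equation}

Now let the state have a candidate and not be flat. Then some move of rank $k\le K$, not ranked after the head, has $g\ge1$. Indeed, take $k=1$ if there is no head, and $k=\kappa$ if $\kappa\le K$. If $\kappa>K$, all standard moves have $g\ge0$ and one has $g\ne0$. By \eqref{eq:negative},
\begin{equation}\label{eq:skip2}
\E[g]\ge(1-q)q^{k-1}-2kq^k\ge\tfrac12q^{k-1}\ge2q^K .
\end{equation}
We sum the conditional expected gains in \eqref{eq:telescope}, using \eqref{eq:skip1}, \eqref{eq:skip2}, and Lemma~\ref{lem:rescue}:
\begin{equation}\label{eq:sum}
\begin{split}
2\,\E|R|-N\ge{}&q^K\E[n_F]-6\theta\,\E[n_R+n_C]\\
&+\theta\,\E[n_U]-3\beta N.
\end{split}
\end{equation}

\medskip
\noindent\textit{II. States That Are Not Rigid}

Suppose that a step starts in a state that is not rigid. Take a shortest sequence of standard moves to a state that is not flat. It has at most $m$ moves. Its final state has a candidate: either the sequence is empty, or its last move starts in a flat state and leaves a live job by (F).

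\textsc{Scout} makes any given standard move with probability at least $(1-\theta)(1-q)q^{K-1}\ge q^K$. So with conditional probability at least $q^{Km}$, this step or one of the next $m$ starts in a state that is not flat. Hence $(m+1)\E[n_F]\ge q^{Km}\E[n_R]$, and \eqref{eq:constants} gives
\begin{equation}\label{eq:nonrigid}
q^K\E[n_F]\ge7\theta\,\E[n_R].
\end{equation}

\medskip
\noindent\textit{III. Crowded States}

Fix $o\in O$, and consider the steps that make the greedy move from a crowded state with $t<r_o\le W$. At the first of them, at most $2m+1$ live slots start before $r_o$, and this number never increases. Each such step loses the head. It therefore either lowers that number or ends after $r_o$. So there are at most $2m+2$ such steps.

Every greedy move from a crowded state is counted in this way by more than $K/2$ jobs $o$, so there are at most $4(m+1)N/K$ of them. Each step is greedy with conditional probability at least $1-2q\ge1/2$. Thus
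\begin{equation}\label{eq:crowded}
\E[n_C]\le8(m+1)N/K .
\end{equation}

\medskip
\noindent\textit{IV. Combining the Bounds}

The expected number of steps that are not greedy is at most $6qN$, so $\E[\nb]\le\E[n_R+n_C+n_U]+6qN$. With \eqref{eq:sum}--\eqref{eq:crowded}, we obtain
\[
\frac{2\,\E|R|-N}{\theta}\ge\E[\nb]-\Big(\frac{56(m+1)}{K}+6q+\frac{3\beta}{\theta}\Big)N .
\]
Since $1/(4q)=2.5\cdot10^{36}$ and $K(m+1)<1.1\cdot10^{36}$, we have $\beta/\theta\le q$. The expression in parentheses is therefore below $10^{-18}$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:echo}}\label{app:echo}
Fix the run of \textsc{Scout}. It determines the blocks, the segments, and the marks. Call a block \emph{good} if it consists of $m$ good steps. Let $G$ be the number of good blocks and $\bar G$ the number of other blocks.

The last step is bad, because a good step leaves a live job. Every block that is not good thus contains a bad step, except possibly a final block without steps. Hence
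\begin{equation}\label{eq:blocks}
\bar G\le2\nb,\quad \nb\le m\bar G,\quad |R|\le m(G+\bar G).
\end{equation}
Theorem~\ref{thm:structure} describes each good block, and we use its notation. In particular, $T+(m-1)\Lambda<T'=e_m\le T+m\Lambda$, so a good block is a single capped segment.

We count three disjoint subsets of $H$: the recovered jobs, which are deferred jobs of $R$; the replayed jobs, which are the other kind of jobs of $R$; and the inserted jobs outside $R$.

\medskip
\noindent\textit{I. Recovered Jobs}

Call $o\in O\cap R$ a \emph{target} if its slot lies within one segment of a block later than the one in which \textsc{Scout} completes $o$, and $p_o$ is at most the cap of that segment. Let $\mathcal T$ be the set of targets.

\begin{lemma}[Recovery of a Random Sample]\label{lem:recovery}
The number $X_1$ of recovered jobs satisfies $\E[X_1]\ge\frac{\nu}{1+\nu}|\mathcal T|$.
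\end{lemma}
\begin{proof}
We follow the sampling argument of \cite{kmm}. For a target $o$, let $\mathcal E_o$ be the event that $o$ would be recovered if it were deferred, with all other coins unchanged. This event is independent of the coin of $o$, so
\[
\E[X_1]\ge\nu\sum_{o\in\mathcal T}\Pr(\mathcal E_o).
\]

Suppose that $\mathcal E_o$ fails. Then recovery makes the same completions whether or not $o$ is deferred. Indeed, if $o$ is ever selected, it does not finish within the segment, and neither does any job selected in its place, which is at least as long.

Consider the run in which $o$ is deferred, and the segment containing its slot. Let $t\le s(o)$ be the latest time that is the start of this segment or a recovery completion in it. Job $o$ is eligible at $t$, so the selected job finishes by $t+p_o\le f(o)$. By the choice of $t$, it finishes in $(s(o),f(o)]$. These intervals are disjoint for different targets, so
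\[
\E[X_1]\ge\sum_{o\in\mathcal T}\big(1-\Pr(\mathcal E_o)\big).
\]
The two inequalities give $(1+1/\nu)\,\E[X_1]\ge|\mathcal T|$.
\end{proof}

By Theorem~\ref{thm:structure}(iii), each of the $mG$ jobs that \textsc{Scout} completes in good blocks has a slot starting in a later block. It can fail to be a target in two ways.
\begin{itemize}
\item Its slot has a segment boundary in its interior. This affects at most $2(G+\bar G)$ jobs.
\item Its slot lies in a capped segment and is longer than the cap $\gamma\Lambda$. A capped segment holds at most $m/\gamma$ such slots. If its block is good, it also contains the slots of $B_1,\dots,B_{m-1}$. These jobs were not completed in earlier blocks, and their total length is at least $(m-1)\Lambda$ by Theorem~\ref{thm:structure}(iv). This leaves room for at most $1/\gamma$ such slots.
\end{itemize}
Since $\nu-\nu^2\le\nu/(1+\nu)\le1$, Lemma~\ref{lem:recovery} gives
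\begin{equation}\label{eq:X1}
\E[X_1]\ge\big((\nu-\nu^2)m-2-\tfrac1\gamma\big)G-\big(2+\tfrac m\gamma\big)\bar G .
\end{equation}

\medskip
\noindent\textit{II. Replayed Jobs}

Fix a good block, and let $y$ be the number of jobs recovered in it. No job becomes eligible during a segment, so recovery uses the machine only within
\begin{equation}\label{eq:prefix}
[T,\;T+(y+1)\gamma\Lambda).
\end{equation}
For $1\le k\le m-2$, call $[T+k\Lambda,T+(k+1)\Lambda)$ \emph{cell} $k$. It lies within the block. A cell is \emph{free} if neither recovery nor insertion uses the machine during it.

By \eqref{eq:prefix}, recovery meets at most $\gamma y+1$ cells. By Theorem~\ref{thm:structure}(ii), an insertion after step $k$ lies within $(T+(k-1)\Lambda,\,T+(k+2)\Lambda)$, so it meets only cells $k-1$, $k$, and $k+1$. Among at most $z$ consecutive cells, insertions thus meet at most $3(z/108+1)=\nu z+3$.

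By Theorem~\ref{thm:structure}(ii) and (iii), \textsc{Scout} has completed $A_1,\dots,A_k$ by the start of cell $k$. Each $A_i$ has length at most $\Lambda$ and latest start at least $T'$. So a free cell replays a job whenever one is waiting at its start.

Let $k_0$ be the last free cell at whose start no job is waiting, with $k_0=0$ if there is none, and put $z=m-k_0$. All non-deferred jobs among $A_1,\dots,A_{k_0}$ have been replayed by then. Each later free cell replays a further job, and there are at least $(z-2)-(\nu z+3)-(\gamma y+1)$ such cells. Let $S_z$ count the deferred jobs among the last $z$ of $A_1,\dots,A_m$. The number of non-deferred jobs of the block that are never replayed is then at most
\[
\max_{0\le z\le m}(\nu z-S_z)+\gamma y+6 .
\]
The process $\nu z-S_z$ is a martingale, so Doob's $L^2$ inequality bounds the expected maximum by $2\sqrt{\nu m}\le\sqrt m$. The values of $y$ sum to at most $|R|$ over all blocks. The number $X_2$ of replayed jobs therefore satisfies
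\begin{equation}\label{eq:X2}
\E[X_2]\ge\big((1-\nu)m-\sqrt m-6\big)G-\gamma|R| .
\end{equation}

\medskip
\noindent\textit{III. Inserted Jobs}

Let $Y$ be the number of marked jobs outside $R$. Consider the $(m-3)G$ steps with $k\le m-3$ in good blocks. After each of them, $B_k$ is pending by Theorem~\ref{thm:structure}(iv). Its length is at most $s(B_{k+1})-s(B_k)<2\Lambda$ by part~(ii).

Let $a$ count those steps for which $B_k$ is still unmarked after the marking that follows the step. Three jobs are marked after each of them, so
\[
Y\ge3a-|R| .
\]
The other steps supply $(m-3)G-a$ distinct marked heads. If \textsc{Scout} later completes one of them, that job is no longer live, so the step that completes it is bad by (F). Hence
\[
Y\ge(m-3)G-a-\nb .
\]
Adding three times the second inequality to the first and using \eqref{eq:blocks} gives $4Y\ge(2m-9)G-4m\bar G$. At most $3m\bar G$ jobs are marked outside good blocks. So at least $(m/2-3)G-4m\bar G$ jobs outside $R$ are marked in good blocks, and each is requested with probability $1/324$.

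In a good block, a requested insertion ends before the next one and before the block ends. It is thus completed unless $e_k$ lies in the interval \eqref{eq:prefix}. That requires $k-1<(y+1)\gamma$, which holds for at most $\gamma y+2$ values of $k$. The number $X_3$ of inserted jobs outside $R$ satisfies
\begin{equation}\label{eq:X3}
\E[X_3]\ge\big(\tfrac m{648}-3\big)G-4m\bar G-\gamma|R| .
\end{equation}

\medskip
\noindent\textit{IV. Total}

We add \eqref{eq:X1}, \eqref{eq:X2}, and \eqref{eq:X3}. Since $1/648-\nu^2=1/1296$, the coefficient of $G$ is
\[
\big(1+\tfrac1{1296}\big)m-\sqrt m-\tfrac1\gamma-11\ge(1+5\cdot10^{-4})\,m .
\]
Using $mG\ge|R|-m\bar G$, we obtain
\begin{align*}
\E|H|&\ge(1+5\cdot10^{-4})mG-(10^4+5)m\bar G-2\gamma|R|\\
&\ge(1+3\cdot10^{-4})|R|-(10^4+7)m\bar G .
\end{align*}
Finally, $\bar G\le2\nb$ and $2(10^4+7)m\le C$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
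Following Yao \cite{yao}, we bound every deterministic algorithm on a random instance.

\medskip
\noindent\textit{I. The Instance}

Let $h=(3-\sqrt5)/2$, so that $h=(1-h)^2$. There are $n$ rounds, with scales $\ell_i=10^{-i}$ and $t_1=0$. At time $t_i$, round $i$ releases a job $F_i$ with length $2\ell_i$ and latest start $t_i+3\ell_i$, and a job $J_i$ with length $3\ell_i$ and latest start $t_i$.

Independently for each $i<n$, round $i$ is \emph{open} with probability $h$, and then $t_{i+1}=t_i+5\ell_i$. Otherwise it is \emph{cut}, and $t_{i+1}=t_i+2.8\ell_i$, so that $t_i+3\ell_i=t_{i+1}+2\ell_{i+1}$.

An offline schedule can run $J_i$ and then $F_i$ in each open round, and $F_i$ alone in every other round. Hence $\E[\OPT]\ge n+h(n-1)$.

\medskip
\noindent\textit{II. Late Attempts}

Call an attempt on $F_i$ \emph{late} if round $i$ is cut and the attempt starts at or after $t_i+2\ell_i$. A completed late attempt ends at or after $t_i+4\ell_i$, which exceeds the latest start of every job in the instance. This is clear for round $i$. For $j>i$, we have $t_j+3\ell_j\le t_{i+1}+5\sum_{l>i}\ell_l<t_i+4\ell_i$. For $j<i$, we have $t_j+3\ell_j\le t_{j+1}+2\ell_{j+1}\le t_i+2\ell_i$. So at most one late attempt is completed.

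Let $y_i$ count the jobs of round $i$ completed by attempts that are not late. Then $\ALG\le1+\sum_iy_i$.

\medskip
\noindent\textit{III. No Expected Gain from Postponing}

Let $\chi_i$ indicate that the algorithm runs $J_i$ throughout $[t_i,t_i+2\ell_i)$. It depends only on the types of the rounds before $i$. If $y_i=2$, then $\chi_i=1$ and round $i$ is not cut.

Suppose that $\chi_i=1$ and rounds $i$ and $i+1$ are both cut. If $J_i$ is not completed, then $y_i=0$. If it is completed, the machine is busy until $t_{i+1}+2\ell_{i+1}$, so $y_{i+1}=0$ and $\chi_{i+1}=0$. Different indices $i$ yield different rounds with no completion, because $\chi$ equals $1$ at a round of the first kind and $0$ at one of the second. Therefore
\[
\sum_{i=1}^ny_i\le n+2+\sum_{i=1}^{n-2}\chi_i\big(\mathbf 1_{\{i\text{ open}\}}-\mathbf 1_{\{i,\,i+1\text{ cut}\}}\big).
\]
Each term of the last sum has mean $\E[\chi_i]\,(h-(1-h)^2)=0$. Hence $\E[\ALG]\le n+3$ for every deterministic algorithm and, by averaging, for every randomized one. Letting $n\to\infty$ gives $\rho\le1/(1+h)=(5+\sqrt5)/10$.\hfill$\square$

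\end{document}
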